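\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}{Definition}

\newcommand{\vol}{\operatorname{vol}}
\newcommand{\RR}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\tX}{\widetilde X}
\newcommand{\ghyp}{g_{\mathrm{hyp}}}
\newcommand{\vep}{\varepsilon}

\title{Singular horospherical foliations in pinched negative curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper we show that Anosov's absolute continuity theorem for geodesic flows fails if the curvature is only assumed to be pinched. In every dimension we construct a smooth Cartan--Hadamard manifold, with curvature as close to $-1$ as desired, on which almost every geodesic is determined by one of its endpoints. Its horospherical foliations have atomic disintegration and its visual measures are pairwise singular. The derivative of its curvature grows at the critical exponential rate. As an application of the construction, we obtain a surface with the same singular behavior whose geodesic flow is conservative and ergodic.
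\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth, complete, connected Riemannian manifold of dimension $n\ge2$ with \emph{pinched negative curvature}, that is, $-b^2\le K\le -a^2<0$. Denote by $\tX$ its universal cover, and by $\varphi_t$ the geodesic flow on the unit tangent bundle $SX$ or $S\tX$. A vector $v\in S\tX$ determines a geodesic $\gamma_v$ with endpoints $v^\pm\in\partial\tX$. The strong stable and unstable leaves of $\varphi_t$ are the fields of unit normals to horospheres, and they form the \emph{horospherical foliations}. If $\sigma_x$ is the uniform probability on the unit sphere at $x$, then the \emph{Liouville measure} is $m=\int\sigma_x\,d\vol(x)$. The \emph{visual measure} $\lambda_x$ is the image of $\sigma_x$ under $v\mapsto v^+$.

In this paper we study the absolute continuity of the horospherical foliations. It is the property on which Hopf's argument rests, and it gives the Liouville measure its local product structure. It goes back to Hopf~\cite{Ho} for surfaces and to Anosov~\cite{An} for closed manifolds. Paulin, Pollicott and Schapira~\cite[Theorem 7.6]{PPS} prove it without compactness, assuming that the derivatives of the curvature are uniformly bounded.

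Pinching alone makes the flow uniformly hyperbolic, but much less is known in this generality. Ballmann, Brin and Burns~\cite{BBB} constructed smooth pinched surfaces whose stable distribution is not H\"older. Dilsavor and Thompson~\cite{DT} recently studied which weaker H\"older properties survive, and they point out that the ergodicity of the Liouville measure is open without derivative bounds. As far as we know, the following basic question has also remained open:

\begin{quotation}
\emph{Are the horospherical foliations absolutely continuous on every manifold with pinched negative curvature?}
\end{quotation}

We will show that the answer is negative in the strongest sense.

\begin{definition}
A $\sigma$-compact set $\cG\subset S\tX$, invariant under deck transformations, is an \emph{identifying set} if $\sigma_x(\cG)=1$ for every $x\in\tX$, and any two vectors $v,v'\in\cG$ with $v^+=v'^+$ lie on the same orbit.
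\end{definition}

Below, $R$ is the curvature tensor and $r$ is the distance to a base point.

\begin{main}\label{m.A}
Let $n\ge2$, $0<\vep<1/2$, and let $\omega$ be a positive function with $\omega(t)\to\infty$ as $t\to\infty$. There is a smooth function $u$ on $\HH^n$ with $|u|\le\vep$ such that the metric $e^{2u}\ghyp$ has the following properties:
\begin{enumerate}
\item $|K+1|\le\vep$ everywhere, and $K\to-1$ at infinity;
\item $|\nabla R|\le\omega(r)e^{r}$;
\item it admits an identifying set.
\end{enumerate}
\end{main}

As a result, a set of full Liouville measure meets every horospherical leaf in at most one point, and no two visual measures are equivalent (Proposition~\ref{p.cons}). The exponent in (2) is critical. Rescaling, we obtain for every $\beta>1$ an example with $K\le-1$ and $|\nabla R|\le Ce^{\beta r}$, and Proposition~\ref{p.sharp} shows that there is none with $\beta<1$. The situation is summarized in the following table.

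\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|c|}
\hline
 & Bounded derivatives & Pinching only\\\hline
H\"older distributions & True & False \cite{BBB}\\\hline
Absolute continuity & True & False (Theorem~\ref{m.A})\\\hline
Equivalent visual measures & True & False (Theorem~\ref{m.A})\\\hline
\end{tabular}
\end{center}

In Theorem~\ref{m.A} every geodesic escapes to infinity, so one may hope that recurrence restores absolute continuity. It does not.

\begin{main}\label{m.B}
For every $0<\vep<1/2$ there is a smooth complete surface with $|K+1|\le\vep$ which admits an identifying set, and whose geodesic flow is conservative and ergodic for the Liouville measure.
\end{main}

On this surface the Liouville measure is not a Gibbs measure in the sense of~\cite{PPS}. Moreover, every nontrivial deck transformation sends each visual measure to a singular one.

Singular invariant foliations are known in other settings. Robinson and Young~\cite{RY} found a $C^1$ Anosov diffeomorphism whose invariant foliations are not absolutely continuous. Foliations with atomic disintegration appear in Katok's example~\cite{Mi} and as center foliations of partially hyperbolic maps~\cite{SW,RW,AVW}. Our examples concern the strong foliations of a smooth, volume preserving, uniformly hyperbolic flow. The proof borrows the Hellinger affinity from Kakutani~\cite{Ka} and the paraxial approximation from geometrical optics.

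\begin{remark}
Our examples have infinite volume. We make no claim about absolute continuity or ergodicity in finite volume.
\end{remark}

\section{Properties of identifying sets and visual measures}

We first record the consequences that were announced above.

\begin{proposition}\label{p.cons}
If $X$ admits an identifying set $\cG$, then
\begin{enumerate}
\item some subset of $SX$ of full Liouville measure meets every strong stable leaf and every strong unstable leaf in at most one point;
\item $\lambda_x\perp\lambda_y$ for all distinct $x,y\in\tX$;
\item the measure induced by $m$ on the space of geodesics of $\tX$ is singular with respect to every product $\nu_-\times\nu_+$ of $\sigma$-finite measures on $\partial\tX$.
\end{enumerate}
\end{proposition}

\begin{proof}
An orbit in $S\tX$ meets a strong leaf at most once. So for (1) we take the projection of $\cG\cap(-\cG)$.

For (2), the set $\{v^+:v\in\cG\cap S_x\tX\}$ has full $\lambda_x$-measure. The sets attached to $x$ and $y$ can only share the two endpoints of the geodesic through $x$ and $y$.

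For (3), the set $\{(v^-,v^+):v\in\cG\}$ is $\sigma$-compact, has full measure, and meets each $\partial\tX\times\{\xi\}$ at most once. Remove from it the pairs whose first entry is an atom of $\nu_-$. What remains still has full measure, and it is $\nu_-\times\nu_+$-null by Fubini's theorem.
\end{proof}

The next proposition is the classical distortion argument, with the growth of $\nabla R$ taken into account.

\begin{proposition}\label{p.sharp}
Let $X$ be simply connected with $-b^2\le K\le-a^2$, and assume that $|\nabla R|\le Ce^{\beta r}$ for some $0\le\beta<a$. Then all visual measures are equivalent. In particular, $X$ has no identifying set.
\end{proposition}

\begin{proof}
Fix $x\neq y$; the constants below may depend on these points. Let $J_x(z)$ be the volume density in polar coordinates at $x$, and recall that $J_x(z)=J_z(x)$. We claim that $|\log J_x(z)-\log J_y(z)|\le C$ for all distant $z$.

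Let $c(\tau)$ parametrize the segment $[x,y]$, let $\gamma_\tau$ be the unit speed geodesic from $z$ through $c(\tau)$, and put $T=d(z,x)$. The normal Jacobi field $Y=\partial_\tau\gamma_\tau$ vanishes at $t=0$ and is bounded at $t=T$. By comparison, $|Y'(0)|\le Ce^{-aT}$ and $|Y(t)|\le Ce^{-a(T-t)}$ on $[0,T]$. Choose parallel orthonormal frames $e_i$ along $\gamma_\tau$, with $e_0=\dot\gamma_\tau$ and $|\nabla_\tau e_i|\le|Y'(0)|$ at $t=0$. Integrating $\nabla_t\nabla_\tau e_i=R(\dot\gamma_\tau,Y)e_i$ gives $|\nabla_\tau e_i|\le Ce^{-a(T-t)}$. Since $r(\gamma_\tau(t))\le T-t+C$, the matrix $\cR$ of the Jacobi operator in these frames satisfies
\[
\|\partial_\tau\cR(t)\|\le Ce^{(\beta-a)(T-t)}.
\]
Let $A''+\cR A=0$, $A(0)=0$, $A'(0)=I$. The symmetric matrix $S=A'A^{-1}$ satisfies $a\le S\le b\coth bt$, so $\|A(s)A(t)^{-1}\|\le e^{-a(t-s)}$ for $s\le t$. The Riccati equation yields $(A^\top\partial_\tau S\,A)'=-A^\top\partial_\tau\cR\,A$. Therefore
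\[
|\partial_\tau\log\det A(T)|=\Big|\int_0^T\operatorname{tr}\partial_\tau S\,dt\Big|
\le n\int_0^T\!\!\int_0^te^{-2a(t-s)}\|\partial_\tau\cR(s)\|\,ds\,dt\le C.
\]
Replacing $T$ by $d(z,y)$ changes $\log\det A$ by a bounded amount, and the claim follows.

For a continuous $f\ge0$ on $X\cup\partial X$, the integral $\int f\,d\lambda_x$ is, up to a dimensional constant, the limit of $\frac1T\int_{B(x,T)}f/J_x\,d\vol$. The claim thus gives $\lambda_x\le C\lambda_y$.
\end{proof}

\section{Proof of the main theorem}

We begin with an outline. Two asymptotic geodesics are about $e^{-r}$ apart at distance $r$ from the base point. If the curvature oscillates transversally on this scale, they are deflected differently, and the difference is recorded in the fine structure of their endpoints. In Section~\ref{s.model} we show, for a one-dimensional equation, that many weak oscillating layers make the record almost perfect. In Section~\ref{s.conformal} we realize this equation as a limit of geodesic equations for conformal metrics. In Section~\ref{s.finite} we express the outcome as a finite-time property, which later perturbations cannot destroy. Theorem~\ref{m.A} then follows by iteration.

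We will use several times the following averaging principle. If $E\subset\RR^j$ is compact and $G(\xi,t)$ is continuous and periodic in $t$, with mean $\overline G(\xi)$, then
\begin{equation}\label{e.avg}
\lim_{k\to\infty}\int_EG(\xi,k\xi_i)\,d\xi=\int_E\overline G(\xi)\,d\xi ,
\end{equation}
uniformly over compact families of such functions with a common period. Implied constants in $O(\cdot)$ never depend on the small parameter $h$.

\subsection{A one-dimensional model}\label{s.model}

Fix $\vep_0\in(0,1/4]$. We call a smooth function $U(s,\theta)$ on $(-\infty,0]\times\RR$ \emph{admissible} if it is periodic in $\theta$, vanishes for $s$ outside a compact subset of $(-\infty,0)$, and satisfies
\[
s^2|\partial_\theta^2U|\le\vep_0 .
\]
A solution of $\theta''=\partial_\theta U(s,\theta)$ equals $x+ps$ for very negative $s$, and $\bar x+\bar ps$ for $s$ near $0$. The \emph{scattering map} $(x,p)\mapsto(\bar x,\bar p)$ is an area preserving diffeomorphism of the cylinder, and $\bar p-p$ is bounded.

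\begin{lemma}\label{l.graph}
The scattering map sends each circle $\{p=c\}$ onto the graph $\bar p=P_c(\bar x)$ of a periodic function. The function $P_c(\bar x)$ is smooth in $(c,\bar x)$ and increasing in $c$, and $P_{c'}-P_c$ has mean $c'-c$.
\end{lemma}

\begin{proof}
The function $J=\partial\theta/\partial x$ equals $1$ initially and solves $J''=\partial_\theta^2U\cdot J$. While $J>0$, the quotient $z=J'/J$ satisfies $z'\ge-z^2-1/(4s^2)$. The function $1/(2s)$ solves the corresponding equation and is initially smaller than $z$. Hence $z\ge1/(2s)$, and $J>0$ for $s<0$. Near $s=0$ the function $J$ is affine, so $J(0)=0$ would give $z=1/s<1/(2s)$. Thus $\partial\bar x/\partial x=J(0)>0$, and the images of the circles are graphs. They are disjoint and $P_c-c$ is bounded, so they increase with $c$. The last assertion expresses the preservation of area.
\end{proof}

Fix a smooth function $0\le\chi\le1$, not identically zero, supported in $(-2,-1)$. For $0<\kappa\le\vep_0/8$ the potential $\kappa\chi(s)\sin\theta$ is admissible; denote its graphs by $Q_c$. For $0\le q\le1$ put
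\[
Q_q^-=\frac{Q_q-Q_0}{q},\qquad Q_q^+=\frac{Q_1-Q_q}{1-q},
\]
extended by continuity to $q=0,1$. These functions are nonnegative and have mean one.

\begin{lemma}\label{l.layer}
If $\kappa$ is small enough, then
\[
\rho:=\max_{0\le q\le1}\frac1{2\pi}\int_0^{2\pi}\sqrt{Q_q^-Q_q^+}\,dx<1 .
\]
\end{lemma}

\begin{proof}
The function $Q_c(x)$ is smooth in $(\kappa,c,x)$. It equals $c$ at $\kappa=0$, where its $\kappa$-derivative is $\int\chi(s)\cos(x+cs)\,ds$. Hence, uniformly in $c\in[0,1]$,
\[
\partial_c^2Q_c(1)=-\kappa\int\chi(s)s^2\cos(1+cs)\,ds+O(\kappa^2).
\]
Since $|1+cs|\le1$ on the support of $\chi$, this is negative for small $\kappa$. So $Q_q^-(1)>Q_q^+(1)$ for all $q\in[0,1]$, and the Cauchy--Schwarz inequality is strict for each $q$. We conclude by compactness.
\end{proof}

We fix such a $\kappa$. The main result of this subsection is that the final position can be made to reveal the initial velocity.

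\begin{proposition}\label{p.model}
For all $L,\eta>0$ there are a $1$-periodic admissible potential $U$, supported in $-1<s<0$, and a continuous $1$-periodic function $\Psi:\RR\to[-L,L]$ such that
\[
\int_{-L}^L\int_0^1|p-\Psi(\bar x(x,p))|\,dx\,dp<\eta .
\]
\end{proposition}

\begin{proof}
Let $U$ be any $1$-periodic admissible potential supported in $-1<s<0$. For $|c|\le L$ put $\alpha_c^-=P_c-P_{-L}$ and $\alpha_c^+=P_L-P_c$. These are the densities of the images, under $\bar x$, of the area on $\{-L<p<c\}$ and on $\{c<p<L\}$. Define
\[
\cH(U)=\int_{-L}^L\int_0^1\sqrt{\alpha_c^-\alpha_c^+}\,dx\,dc .
\]
Let $\Psi(x)$ be the unique $c$ with $\alpha_c^-(x)=\alpha_c^+(x)$; it depends continuously on $x$. For each $c$, the set of $(x,p)\in[0,1]\times[-L,L]$ such that $c$ lies strictly between $p$ and $\Psi(\bar x)$ has area at most $\int_0^1\min(\alpha_c^-,\alpha_c^+)\,dx$. Integrating in $c$, we see that the integral in the statement is at most $\cH(U)$. It therefore suffices to show that the infimum of $\cH$ is zero.

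To this end we add to $U$ one more layer, adapted to its outgoing graphs. Put
\[
\delta=P_L-P_{-L}>0,\qquad \Lambda(\theta)=\int_0^\theta\frac{dt}{\delta(t)}.
\]
For small $h>0$ with $\Lambda(1)/h\in2\pi\mathbb Z$, define
\[
V_h(s,\theta)=\kappa\,\delta(\theta)^2\chi\Big(\frac sh\Big)\sin\Big(\frac{\Lambda(\theta)}h-\frac sh\,\frac{P_{-L}(\theta)}{\delta(\theta)}\Big).
\]
This function is $1$-periodic, and $s^2|\partial_\theta^2V_h|\le4\kappa+O(h)\le\vep_0$. Its time support comes after that of $U$. So $U+V_h$ is admissible, and its scattering map is that of $U$ followed by that of $V_h$. Denote its graphs by $P_c^h$.

Fix $x$ and $|c|\le L$, and put $q=\alpha_c^-(x)/\delta(x)\in[0,1]$. Let $\theta(s)$ be the solution for $V_h$ with outgoing data $(x,P^h_c(x))$. Its velocity changes by $O(1)$, so $\theta(s)=x+O(h)$ on $[-2h,0]$. Its incoming data lie on the graph of $P_c$, so its incoming velocity is $P_c(x)+O(h)$. Set
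\[
\Theta(\tau)=\frac{\Lambda(x)}h+\frac{\theta(h\tau)-x-h\tau P_{-L}(x)}{h\,\delta(x)},\qquad-2\le\tau\le0 .
\]
By Taylor's formula, the argument of the sine in $V_h(h\tau,\theta(h\tau))$ is $\Theta(\tau)+O(h)$. Consequently
\[
\Theta''=\kappa\chi(\tau)\cos\Theta+O(h),\qquad\Theta'(-2)=q+O(h),\qquad\Theta(0)=\Lambda(x)/h .
\]
By Gronwall's inequality, the solution for $\kappa\chi\sin\theta$ with the same data at $\tau=0$ has incoming velocity $q+O(h)$. Thus $\Theta'(0)=Q_q(\Lambda(x)/h)+O(h)$, which means that
\[
P_c^h(x)=P_{-L}(x)+\delta(x)\,Q_q(\Lambda(x)/h)+O(h),
\]
uniformly in $c$ and $x$. It follows that the new densities are
\[
\alpha_c^\pm(x)\,Q_q^\pm(\Lambda(x)/h)+O(h).
\]
Now~\eqref{e.avg}, applied in the variable $\Lambda(x)$, and Lemma~\ref{l.layer} give
\[
\limsup_{h\to0}\cH(U+V_h)\le\rho\,\cH(U).
\]
Since $\rho<1$ does not depend on $U$, the infimum of $\cH$ is zero.
\end{proof}

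\subsection{A conformal perturbation}\label{s.conformal}

We use the upper half-space model, with coordinates $(x,y)\in\RR^{n-1}\times(0,\infty)$ and $\ghyp=(dx^2+dy^2)/y^2$. Put $s=-y^2/2$. Along a descending unit speed geodesic of $e^{2u}\ghyp$, Hamilton's equations for the position $x$ and the horizontal momentum $p=e^{2u}\dot x/y^2$ read
\begin{equation}\label{e.ray}
\frac{dx}{ds}=\frac{p}{\sqrt{e^{2u}+2s|p|^2}},\qquad
\frac{dp}{ds}=\frac{e^{2u}\,\nabla_xu}{2|s|\sqrt{e^{2u}+2s|p|^2}} .
\end{equation}
When $u=0$, the momentum is constant and $x=\xi+sp+O(s^2)$, where $\xi$ is the forward endpoint. The pair $(\xi,p)\in\RR^{2n-2}$ is a smooth system of coordinates on the hyperbolic geodesics with finite forward endpoint.

\begin{proposition}\label{p.conformal}
Let $\Omega\subset\RR^{n-1}$ be open, $E\subset\Omega$ compact, and $\cF$ a compact subset of $C^0(E,\RR^{n-1})$. Let $\vep,\eta\in(0,1)$. There are a compact set $E'\subset\Omega$ and a constant $C>1$ with the following property. For every small $h>0$ there are a smooth function $u_h$, supported in $E'\times[C^{-1}\sqrt h,C\sqrt h]$, and a continuous map $\Psi_h:\RR^{n-1}\to\RR^{n-1}$, such that:
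\begin{enumerate}
\item $|u_h|\le Ch$, and $e^{2u_h}\ghyp$ satisfies $|K+1|\le\vep$ and $|\nabla R|\le Ch^{-1/2}$;
\item for $F\in\cF$ and $\xi\in E$, the geodesic of this metric which descends into $\{y\le C\sqrt h\}$ along the hyperbolic geodesic $(\xi,F(\xi))$ keeps descending, stays horizontally within $Ch$ of $\xi$ for $y\le\sqrt{2h}$, and ends at a point $\bar\xi$;
\item for every $F\in\cF$, we have $\vol\{\xi\in E:|F(\xi)-\Psi_h(\bar\xi)|>\eta\}<\eta$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $L>0$ bound all the maps in $\cF$. Apply Proposition~\ref{p.model} with $\vep_0=\vep/10$, with $2L$ in place of $L$, and with a small error $\eta'$. The function
\[
e(p)=\int_0^1|p-\Psi(\bar x(x,p))|\,dx
\]
is continuous. On $[-2L,2L]$ it is bounded by $4L$ and has integral less than $\eta'$. The distribution of $\cos t$ is absolutely continuous. So if $\eta'$ is small, the mean in $t$ of $e(p-L\cos t)$ is as small as we wish, uniformly in $|p|\le L$. By~\eqref{e.avg} we can then fix $k$ so large that $w(t)=L\cos kt$ satisfies
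\begin{equation}\label{e.shift}
\int_Ee\big(F_i(\xi)-w(\xi_i)\big)\,d\xi<\frac{\eta^2}{n}\qquad\text{for all }F\in\cF\text{ and all }i .
\end{equation}
Take a smooth function $0\le\zeta\le1$ with compact support $E'\subset\Omega$, equal to $1$ near $E$. Define
\[
u_h=2|s|\,\zeta(x)\sum_{i=1}^{n-1}U\Big(\frac sh,\frac{x_i-s\,w(x_i)}h\Big),\qquad
\Psi_h(\xi)_i=w(\xi_i)+\Psi\Big(\frac{\xi_i}h\Big).
\]

To prove (1), put $\tau=s/h$ and use the orthonormal frame $y\partial_{x_i},\,y\partial_y$, whose connection coefficients are constant. We have $u_h=O(h)$. Each derivative $y\partial_y=2\tau\partial_\tau$ costs a factor $O(1)$, and each derivative $y\partial_{x_i}$ costs a factor $O(h^{-1/2})$. Moreover, each summand oscillates in only one of the variables $x_i$. Hence all derivatives of order at most two are $O(\sqrt h)$, except for
\[
(y\partial_{x_i})^2u_h=4\tau^2\zeta\,\partial_\theta^2U+O(h).
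\]
So $\|\nabla^2u_h\|\le4\vep_0+O(\sqrt h)$ and $|\nabla^3u_h|=O(h^{-1/2})$. For a $\ghyp$-orthonormal pair $e_1,e_2$, the new sectional curvature is
\[
e^{-2u_h}\big(-1-\nabla^2u_h(e_1,e_1)-\nabla^2u_h(e_2,e_2)+O(|\nabla u_h|^2)\big).
\]
Thus $|K+1|\le8\vep_0+O(\sqrt h)\le\vep$. Differentiating the formula for the curvature tensor of a conformal metric gives $|\nabla R|=O(h^{-1/2})$.

For (2), write $p^0=F(\xi)$. By~\eqref{e.ray} we have $dp/d\tau=O(1)$ for $-1\le\tau\le0$. So $p$ stays bounded, the square roots in~\eqref{e.ray} are $1+O(h)$, and $x=\xi+O(h)$.

For (3), put $\theta_i=(x_i-s\,w(\xi_i))/h$ and $z_i=p_i-w(\xi_i)$. Then~\eqref{e.ray} becomes
\[
\frac{d\theta_i}{d\tau}=z_i+O(h),\qquad\frac{dz_i}{d\tau}=\partial_\theta U(\tau,\theta_i)+O(h).
\]
At $\tau=-1$ we have $z_i=z_i^0:=p_i^0-w(\xi_i)$ and $\theta_i=\xi_i/h-z_i^0+O(h)$. At $\tau=0$ we have $\theta_i=\bar\xi_i/h$. Gronwall's inequality gives $\bar\xi_i/h=\bar x(\xi_i/h,z_i^0)+O(h)$. Since $\Psi$ is uniformly continuous,
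\[
|F_i(\xi)-\Psi_h(\bar\xi)_i|=\big|z_i^0-\Psi(\bar x(\xi_i/h,z_i^0))\big|+o(1),
\]
uniformly in $\xi$ and $F$. By~\eqref{e.avg}, the integral of the right side over $E$ converges to the left side of~\eqref{e.shift}, uniformly in $F$. Hence $\int_E|F(\xi)-\Psi_h(\bar\xi)|\,d\xi<\eta^2$ for small $h$, and (3) follows from Markov's inequality.
\end{proof}

\subsection{Identifying geodesics in finite time}\label{s.finite}

We equip $S\tX$ with the Sasaki distance.

\begin{definition}
Let $N\ge1$ and $T>0$. A compact set $\cK\subset SX$ is \emph{$(N,T)$-identifying} if, whenever $v,v'\in S\tX$ are lifts of vectors of $\cK$ with
\[
d(\gamma_v(t),\gamma_{v'}(t))\le N\quad\text{for }0\le t\le T,
\]
there is $t_0\in\RR$ such that $d(\varphi_{t_0}v,v')<1/N$.
\end{definition}

Necessarily $|t_0|\le N+1$. So the condition only involves the ball of radius $T+N+2$ about $\gamma_v(0)$ in $\tX$. This ball and its projection to $X$ are described by the exponential map. We thus have the following persistence property.

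\begin{remark}\label{r.persist}
An $(N,T)$-identifying set remains so if $X$ is changed, even topologically, outside the $(T+N+2)$-neighborhood of the footpoints of the set, provided that the new manifold is complete with pinched negative curvature.
\end{remark}

\begin{lemma}\label{l.limit}
Let $B_1\subset B_2\subset\cdots$ be compact sets with union $X$. Suppose that for each $N$ there is an $(N,T_N)$-identifying set $\cK_N$ with $\sigma_x(\cK_N)>1-2^{-N}$ for all $x\in B_N$. Then $X$ admits an identifying set.
\end{lemma}

\begin{proof}
Let $\cG$ be the preimage in $S\tX$ of $\bigcup_j\bigcap_{N\ge j}\cK_N$. It is $\sigma$-compact, and $\sigma_x(\cG)=1$ for every $x$ by the Borel--Cantelli lemma. Let $v,v'\in\cG$ satisfy $v^+=v'^+$. By convexity, $d(\gamma_v(t),\gamma_{v'}(t))$ is nonincreasing. So for all large $N$ there is $t_N$ with $d(\varphi_{t_N}v,v')<1/N$. The sequence $t_N$ is bounded, hence $v'$ lies on the orbit of $v$.
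\end{proof}

We will produce such sets on two kinds of negatively curved manifolds $(X,g)$. Each comes with a compact set $B\subset X$ and an open set $\Omega\subset\RR^{n-1}$.
\begin{enumerate}
\item[(I)] $X=\HH^n$ and $g=e^{2u}\ghyp$, where $u$ has compact support. The set $B$ is arbitrary and $\Omega=\RR^{n-1}$.
\item[(II)] $X$ is the union of a compact surface $B$ and a hyperbolic funnel. Here $B$ is hyperbolic near its boundary, which is a single closed geodesic of length $\ell$. We identify one lift of the funnel with $\{x\ge0\}\subset\HH^2$. Its stabilizer is generated by the dilation by $e^\ell$, and we put $\Omega=(1,e^\ell)$.
\end{enumerate}
In both cases, for small $h$ the function $u_h$ of Proposition~\ref{p.conformal} can be regarded as a function on $X$. Its support lies in the hyperbolic part of $X$, and leaves every compact set as $h\to0$.

\begin{proposition}\label{p.step}
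In cases {\rm(I)} and {\rm(II)}, let $N\ge1$ and $\vep\in(0,1)$. There is a family $u_h$ as in Proposition~\ref{p.conformal} such that, for every small $h$ and some $T=T(h)$, the metric $e^{2u_h}g$ has an $(N,T)$-identifying set $\cK\subset SB$ with $\sigma_x(\cK)>1-2^{-N}$ for all $x\in B$.
\end{proposition}

\begin{proof}
Let $\widetilde\cD\subset S\tX$ be the open set of vectors whose forward ray ends at a point of $\Omega$. No nontrivial deck transformation maps a point of $\Omega$ into $\Omega$. So $\widetilde\cD$ projects injectively onto an open set $\cD\subset SX$. The ray of $v\in\widetilde\cD$ eventually follows a hyperbolic geodesic, whose coordinates we denote by $\Xi(v)=(\xi(v),p(v))$. The map $\Xi$ is smooth, and its fibers are orbits.

We claim that $\sigma_x(\cD)=1$ for all $x\in B$. In case (I) only one direction is missing. In case (II), cap off $B$ with a hyperbolic one-holed torus. On the resulting closed surface, the vectors whose forward orbit is not dense form a null union of weak stable leaves. By the absolute continuity theorem for closed manifolds~\cite{An}, this set is $\sigma_x$-null for every $x$. So $\sigma_x$-almost every ray leaves $B$, and in $X$ it escapes through the funnel. Only countably many directions lead to translates of $\partial\Omega$, which proves the claim.

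By Dini's theorem, there is a compact set $\cK'\subset\cD\cap SB$ with $\sigma_x(\cK')>1-2^{-N-1}$ for all $x\in B$. We identify it with its lift to $\widetilde\cD$.

A nonzero Jacobi field that vanishes at time $0$ is unbounded in the future, whereas variations with fixed endpoint are bounded. Hence the footpoint and $\xi$ are local coordinates on $\widetilde\cD$. Cover $\cK'$ by finitely many compact coordinate boxes $O_j\times E_j$, where each $O_j\subset\tX$ projects injectively to $X$. On each box $p=F_j(x,\xi)$ is continuous, and $\sigma_x$ has uniformly bounded density with respect to $d\xi$. Put $E=\bigcup E_j$, extend $F_j$ continuously to $O_j\times E$, and let $\cF$ consist of all the maps $F_j(x,\cdot)$.

By compactness, for small $\eta>0$ and all $v,v'\in\cK'$ we have
\begin{equation}\label{e.close}
|\Xi(v)-\Xi(v')|\le4\eta\quad\Longrightarrow\quad d(\varphi_{t_0}v,v')<1/N\ \text{ for some }t_0 .
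\end{equation}
Apply Proposition~\ref{p.conformal} to $E,\cF,\vep,\eta$. Up to a uniform time, the rays of $\cK'$ stay in a compact set. After that time they descend towards $\Omega$, and in case (II) they do so inside a fundamental domain of the dilation. So for small $h$, the perturbed ray of $v\in\cK'$ first meets the perturbation along the hyperbolic geodesic $\Xi(v)$. It then ends at a point $\bar\xi(v)\in\Omega$ with $|\bar\xi(v)-\xi(v)|\le\eta$. Put
\[
\cK=\{v\in\cK':|p(v)-\Psi_h(\bar\xi(v))|\le\eta\}.
\]
This set is compact. By Proposition~\ref{p.conformal}(3), $\sigma_x(\cK'\setminus\cK)\le C_0\eta$ for all $x\in B$, where $C_0$ depends only on the boxes. We take $\eta$ so small that $C_0\eta<2^{-N-1}$.

Let $v,v'$ be lifts of vectors of $\cK$ whose perturbed rays stay within distance $N$ for all $t\ge0$. After a deck transformation we may assume that $v\in\widetilde\cD$. Both rays then end at $\bar\xi(v)\in\Omega$. Since no other translate of $\Omega$ contains this point, $v'$ is also the lift that lies in $\widetilde\cD$. Thus $\bar\xi(v)=\bar\xi(v')$, and so $|\Xi(v)-\Xi(v')|\le4\eta$. By~\eqref{e.close}, $d(\varphi_{t_0}v,v')<1/N$ for some $t_0$. For small $h$ the two metrics agree on the $(N+2)$-neighborhood of $B$, so this conclusion holds for the perturbed metric as well.

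Finally, the pairs of lifts with footpoints at distance at most $N$ form a compact set modulo deck transformations, and the conclusion is an open condition. Hence ``for all $t\ge0$'' can be replaced by ``for $0\le t\le T$'' with $T$ large enough.
\end{proof}

\subsection{Proof of Theorem~\ref{m.A}}

Let $B_N$ be the closed hyperbolic ball of radius $N$ about the base point $(0,1)$, and put $g_0=\ghyp$. Given $g_{N-1}$, apply Proposition~\ref{p.step} in case (I), with $B=B_N$ and with $2^{-N}\vep$ in place of $\vep$. Let $C$ be the constant from Proposition~\ref{p.conformal}. We choose $h$ so small that $u_N:=u_h$ satisfies the following conditions:
\begin{itemize}
\item its support avoids $B_N$, the supports of $u_1,\dots,u_{N-1}$, and the $(T_j+j+2)$-neighborhood of $B_j$ for each $j<N$;
\item $|u_N|\le\vep$ and $\int_0^\infty\sup_x|u_N(x,y)|\,dy/y\le2^{-N}$;
\item $\omega(t)\ge eC^2$ for all $t\ge-\log(C\sqrt h)-1$.
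\end{itemize}
Put $g_N=e^{2u_N}g_{N-1}$, and let $\cK_N$ be the resulting $(N,T_N)$-identifying set.

The sum $u=\sum u_N$ is locally finite, and its terms have disjoint supports. So $g=e^{2u}\ghyp$ is smooth and complete, and it satisfies (1). By Remark~\ref{r.persist}, each $\cK_N$ is $(N,T_N)$-identifying for $g$. Lemma~\ref{l.limit} then gives (3).

It remains to check (2). A curve from the base point to height $y<1$ crosses all intermediate heights. By the second condition, its length is at least $-\log y-1$. On the support of $u_N$ we therefore have $r\ge-\log(C\sqrt h)-1$, and
\[
|\nabla R|\le Ch^{-1/2}\le eC^2e^r\le\omega(r)e^r .
\]
Outside these supports $\nabla R=0$. This completes the proof of Theorem~\ref{m.A}. \qed

\section{An ergodic example}

In this section we prove Theorem~\ref{m.B}. The surface is a chain of compact pieces joined along shorter and shorter geodesics. Each piece begins with a long portion of a funnel, which carries the perturbation from Proposition~\ref{p.step}.

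\subsection{Construction of the surface}

The following lemma allows us to close a funnel far away from its boundary.

\begin{lemma}\label{l.collar}
For all $\ell,D>0$ there is a compact connected hyperbolic surface $Y$, with two geodesic boundary components of length $\ell$, such that the $D$-neighborhood of one of them is isometric to the $D$-neighborhood of the boundary of a funnel.
\end{lemma}

\begin{proof}
Take a closed orientable hyperbolic surface with a nonseparating simple closed geodesic $c$ of length $\ell$. By Scott's theorem~\cite{Sc}, every compact subset of the cover associated with a finitely generated subgroup embeds in some intermediate finite cover. Apply this to the $(D+1)$-neighborhood of the core of the annular cover associated with $c$. The embedded core is nonzero in homology because $c$ is, so it does not separate. We obtain $Y$ by cutting along it.
\end{proof}

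We now construct compact surfaces $X_1\subset X_2\subset\cdots$ with $|K+1|\le\vep$. Each $X_N$ is hyperbolic near its boundary, which is a single closed geodesic of length $\ell_N\le1/N$. We start with a hyperbolic one-holed torus $X_1$. Once $X_k$ is constructed, we fix a continuous function $\psi_k\ge0$ that is positive exactly on the interior of $SX_k$. We also fix a sequence $f_{k,1},f_{k,2},\dots$ of continuous functions with compact support in this interior, dense among such functions in the uniform norm.

Suppose that $X_N$ is given. Attach a funnel and apply Proposition~\ref{p.step} in case (II). This gives a function $u_N$ with compact support in the funnel, and an $(N,T_N)$-identifying set $\cK_N$. Choose $D$ so large that $X_N$, together with the portion of the funnel of width $D$, contains the support of $u_N$ and the $(T_N+N+2)$-neighborhood of $X_N$ in its interior. Replace the funnel by the surface $Y$ of Lemma~\ref{l.collar}, keeping the conformal factor $e^{2u_N}$ on its collar.

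To the free boundary of $Y$ attach a hyperbolic pair of pants with boundary lengths $\ell_N$, $1$ and $\ell$. Cap the boundary of length $1$ with a fixed hyperbolic one-holed torus, and call the result $X_{N+1}(\ell)$. As $\ell\to0$, it converges smoothly on compact sets to a complete surface $X^*$ of finite area with one hyperbolic cusp. The curvature of $X^*$ is pinched and has bounded derivatives. Its geodesic flow is therefore ergodic by Hopf's theorem~\cite{Ho}.

By Birkhoff's theorem on $X^*$, there is a time $S_N\ge N$ such that
\begin{equation}\label{e.ratio}
\left|\frac{\int_0^{S_N}f_{k,j}(\varphi_tv)\,dt}{\int_0^{S_N}\psi_k(\varphi_tv)\,dt}-\frac{\int f_{k,j}\,dm}{\int\psi_k\,dm}\right|<\frac1N\qquad\text{for all }j,k\le N,
\end{equation}
for $v$ in a compact subset of $SX_N$ whose complement has measure less than $2^{-N}$. The orbit segments involved stay in a compact part of $X^*$. So~\eqref{e.ratio} also holds on $X_{N+1}(\ell)$ for small $\ell$. We fix such a value $\ell_{N+1}\le1/(N+1)$, for which the new boundary is at distance more than $S_N$ from $X_N$, and put $X_{N+1}=X_{N+1}(\ell_{N+1})$.

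The union $X=\bigcup X_N$ is a smooth complete surface with $|K+1|\le\vep$, and~\eqref{e.ratio} holds on it for every $N$. By Remark~\ref{r.persist} and Lemma~\ref{l.limit}, it admits an identifying set.

\subsection{Conservativity and ergodicity}

Let $W\subset SX_k$ be a wandering set for $\varphi_1$, and let $N>k$. The iterates of $W$ are disjoint and $m(SX_N)<\infty$. So for almost every $v\in W$ there is a first $j\ge0$ with $\varphi_{j+1}v\notin SX_N$. The map $v\mapsto\varphi_jv$ is injective and preserves $m$. Its image consists of vectors whose geodesic crosses $\partial X_N$ outwards within unit time. By Santal\'o's formula, these vectors have measure at most $\ell_N$. Letting $N\to\infty$, we get $m(W)=0$. Hence the flow is conservative.

Now fix $k$ and $j$. By Hopf's ratio ergodic theorem~\cite{Aa}, the ratio of the time integrals of $f_{k,j}$ and $\psi_k$ converges almost everywhere on $SX_k$. Its limit $f^*$ satisfies
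\[
\int_Af^*\psi_k\,dm=\int_Af_{k,j}\,dm\qquad\text{for every invariant set }A .
\]
By~\eqref{e.ratio} and the Borel--Cantelli lemma, $f^*$ is the constant $\int f_{k,j}\,dm/\int\psi_k\,dm$. As this holds for all $j$, the restriction of $m$ to $A\cap SX_k$ is a constant multiple of $m|_{SX_k}$. So every invariant set has zero or full measure in each $SX_k$, and the flow is ergodic. This completes the proof of Theorem~\ref{m.B}. \qed

\end{document}
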